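\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}
\title[Boltzmann solutions near a local Maxwellian]{A direct construction of
solutions to the Boltzmann equation near a local Maxwellian for soft potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q20, 76P05}
\keywords{Boltzmann equation, soft potentials, traveling Maxwellians,
distributional and classical solutions}

\begin{abstract}
We give a short, self-contained proof of the theorem of Alonso and Gamba on
global existence and uniqueness for the Boltzmann equation near a local
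Maxwellian of arbitrary, possibly infinite, mass. The potential is soft and the
angular kernel is only integrable. A single Picard sequence, started at an exact
Maxwellian solution, replaces the Kaniel--Shinbrot scheme and its nonlinear
system of barriers. The size of the admissible neighborhood is explicit, and the
solution keeps the Gaussian exponents of the datum. The inequality behind the
construction also gives stability and propagation of regularity.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to simplify the existence theory for a dilute gas that
expands in the whole space from a state close to a local Maxwellian. The unknown
is a density $f(t,x,v)\geq0$ subject to
\begin{equation}\label{BE}
\partial_tf+v\cdot\nabla_xf=Q(f,f)\quad\text{in }(0,\infty)\times\R^{2n},
\qquad f(0)=f_0 .
\end{equation}
Collisions act on the velocity variable through
\[
Q(f,g)(v)=\int_{\R^n}\int_{S^{n-1}}\big\{f(v')g(v_*')-f(v)g(v_*)\big\}\,
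B(|u|,\hat u\cdot\sigma)\,d\sigma\,dv_*,
\]
where $u=v-v_*$, $\hat u=u/|u|$, $v'=v-(u\cdot\sigma)\sigma$ and
$v_*'=v_*+(u\cdot\sigma)\sigma$.

Near vacuum, global solutions go back to Illner and Shinbrot \cite{IS}, who used
the monotone scheme of Kaniel and Shinbrot \cite{KS}. Hamdache \cite{Ham}
obtained such solutions by a fixed point argument.

Near a local Maxwellian that is not small, the first result for soft potentials
is due to Toscani \cite{Tos}. Mischler and Perthame \cite{MP} allowed infinite
energy for Maxwell molecules, and Goudon \cite{Gou} combined invariant sets
delimited by Maxwellians with a fixed point argument. The theorem that concerns
us is the central existence result of Alonso and Gamba \cite[Theorem 3.1]{AG}.
It covers integrable angular kernels, infinite mass, and data lying between two
Maxwellians with different rates of decay. Its proof constructs an upper and a
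lower barrier by solving a coupled nonlinear system of differential equations,
and checks that this system does not blow up. It then calls on \cite{KS} for two
monotone sequences with a common limit, and on \cite{MP} to identify the limits
when the mass is infinite.

The work closest to ours in method is that of Bardos, Gamba, Golse and Levermore
\cite{BGGL}. They construct solutions by contraction, for hard and soft
potentials, when the Maxwellian has small mass, and they refer to the
Kaniel--Shinbrot scheme for large mass. For soft potentials they also prove a
Gronwall estimate without smallness, between two solutions already known to lie
below a Maxwellian \cite[Theorem 2.3]{BGGL}. A recent account of the subject is
in \cite{CL}.

Our point is that an estimate of this last kind is enough to construct the
solution. There are two reasons.
\begin{itemize}
\item Two Maxwellians with different exponents are never uniformly close in
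ratio. Their difference is nevertheless small compared with a third, wider
Maxwellian $W$. The datum is thus a small perturbation of an exact solution in
the norm $\|h/W\|_{L^\infty}$.
\item In this norm the Lipschitz constant of the collision operator is
integrable in time. Successive approximations therefore converge on all of
$[0,\infty)$, like an exponential series. The mass affects only the size of the
neighborhood.
\end{itemize}
No monotone sequences, nonlinear barrier equations, compactness or conservation
of mass are needed. The ingredients are classical: Lemma \ref{Lmax} appears in
\cite[Section 2]{BGGL}, the linear problem \eqref{lin} is the building block of
\cite{KS}, and iterating in a set invariant under the solution map is in the
spirit of \cite{Gou}.

Section 2 contains two elementary lemmas. Section 3 proves
\cite[Theorem 3.1]{AG} in full, as Theorem \ref{main}, and no outside result is
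used. Section 4 is a complement on which the main theorem does not depend. It
derives stability and classical solutions from the same inequality. Our $L^p$
estimates there are for a restricted range of $p$, and we show that $L^p$
stability, stated in \cite{AG} for all $p$, needs such a restriction.

\subsection{Assumptions on the model}
Throughout, $n\geq2$ and
\begin{itemize}
\item[\it(A.1)] $B(|u|,\hat u\cdot\sigma)=|u|^{-\lambda}\,b(\hat u\cdot\sigma)$
with $0\leq\lambda<n-1$;
\item[\it(A.2)] $b\geq0$ and
$\|b\|:=\int_{S^{n-1}}b(\hat u\cdot\sigma)\,d\sigma<\infty$.
\end{itemize}
Then $Q(f,g)=Q_+(f,g)-fR(g)$, where $Q_+$ is the integral of the first product
and
\[
R(g)(v)=\|b\|\int_{\R^n}g(v_*)\,|v-v_*|^{-\lambda}\,dv_* .
\]
Since $v'$ and $v_*'$ are even in $\sigma$, we may take $b$ even. For fixed
$\sigma$, the map $(v,v_*)\mapsto(v',v_*')$ is then a linear isometry that
preserves $B$.

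\subsection{Notation}
We put
\[
f^\#(t,x,v)=f(t,x+tv,v),\qquad (Uh_0)(t,x,v)=h_0(x-tv,v),
\]
and write $D=\partial_t+v\cdot\nabla_x$ for the derivative along
characteristics, so that $(Df)^\#=\partial_tf^\#$. A \emph{traveling Maxwellian}
is a function
\[
\MM[C,\alpha,\beta](t,x,v)=C\exp\big(-\alpha|x-(1+t)v|^2-\beta|v|^2\big),
\qquad C,\alpha>0,\quad\beta\geq0 .
\]
Its mass is infinite when $\beta=0$. Any two traveling Maxwellians lie below a
third one. Functions are measurable, and inequalities are understood almost
everywhere.

\section{Distributional solutions and a linear problem}

\noindent\textbf{Definition.} A \emph{distributional solution} of \eqref{BE} in
$[0,T]$, $T<\infty$, is a function $f\geq0$, bounded above by some traveling
Maxwellian, such that for almost every $(x,v)$ the map $t\mapsto f^\#(t,x,v)$ is
absolutely continuous, starts from $f_0(x,v)$, and satisfies
$\partial_tf^\#=Q(f,f)^\#$. It is \emph{global} if this holds for every $T$.

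\begin{Lemma}\label{Lmax}
Let $W=\MM[C,\alpha,\beta]$. Then $DW=0$, $\;Q_+(W,W)=WR(W)$, and
\begin{equation}\label{omega}
R(W)\leq\omega(t):=C\,\|b\|
\left(\frac{|S^{n-1}|}{n-\lambda}+\Big(\frac{\pi}{\alpha}\Big)^{n/2}\right)
(1+t)^{\lambda-n}.
\end{equation}
\end{Lemma}

\begin{proof}
Both $v$ and $x-(1+t)v$ are constant along characteristics, so $DW=0$. At fixed
$(t,x)$, $\log W$ is a linear combination of $1$, $v$ and $|v|^2$. Hence
$W(v')W(v_*')=W(v)W(v_*)$, which is the second identity. Finally, drop the
factor containing $\beta$ and substitute $y=(1+t)v_*-x$, $z=(1+t)v-x$:
\[
R(W)\leq C\|b\|\,(1+t)^{\lambda-n}\int_{\R^n}e^{-\alpha|y|^2}|y-z|^{-\lambda}\,dy .
\]
Bound the first factor of the integrand by $1$ where $|y-z|<1$, and the second
by $1$ elsewhere.
\end{proof}

In particular, traveling Maxwellians solve \eqref{BE}. Also, a solution with
$f\leq W$ satisfies $|\partial_tf^\#|\leq\omega W^\#$. The $L^\infty$ norms of
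$f^\#$ and $\partial_tf^\#$ are thus integrable on $(0,T)$, which is the time
regularity required in \cite{AG}.

Fix a traveling Maxwellian $W$, let $\omega$ be given by \eqref{omega}, and set
\[
\Omega(t)=\int_0^t\omega(s)\,ds,\qquad\Omega_\infty=\Omega(\infty).
\]
The condition $\lambda<n-1$ ensures that $\Omega_\infty<\infty$. Define two
positive linear operators by
\[
\cA h=Q_+(h,W)+Q_+(W,h)+WR(h),\qquad (Vh)^\#(t)=\int_0^t(\cA h)^\#(s)\,ds .
\]
Lemma \ref{Lmax} gives $\cA W\leq3\omega W$, and $W^\#$ does not depend on time.
Therefore, for bounded $\phi=\phi(t)\geq0$ and then by induction on $k$,
\begin{equation}\label{V}
V(\phi W)\leq\Big(3\int_0^t\omega\phi\,ds\Big)W,\qquad
V^kW\leq\frac{(3\Omega(t))^k}{k!}\,W .
\end{equation}

Given $0\leq g\leq W$, consider the linear problem
\begin{equation}\label{lin}
Df+R(g)f=Q_+(g,g),\qquad f(0)=f_0 .
\end{equation}
It is solved explicitly, since $Dh+R(g)h=S$ is equivalent to
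\begin{equation}\label{duh}
h^\#(t)=e^{-\int_0^tR(g)^\#}\,h(0)+\int_0^te^{-\int_s^tR(g)^\#}\,S^\#(s)\,ds .
\end{equation}
The exponentials in \eqref{duh} lie between $e^{-\Omega(t)}$ and $1$.

\begin{Lemma}\label{Ldiff}
Let $f$ and $\tilde f$ solve \eqref{lin} with coefficients $g$, $\tilde g$ and
data $f_0$, $\tilde f_0$. If $g$, $\tilde g$ and $\tilde f$ lie between $0$ and
$W$, then
\begin{equation}\label{diff}
|f-\tilde f|\leq U|f_0-\tilde f_0|+V|g-\tilde g| .
\end{equation}
\end{Lemma}

\begin{proof}
Subtracting the two equations gives
\begin{equation}\label{id}
\big(D+R(g)\big)(f-\tilde f)
=Q_+(g,g)-Q_+(\tilde g,\tilde g)+\tilde fR(\tilde g-g).
\end{equation}
The difference of the gain terms is $Q_+(g-\tilde g,g)+Q_+(\tilde g,g-\tilde g)$.
The right side of \eqref{id} is therefore at most $\cA|g-\tilde g|$ in absolute
value. Now apply \eqref{duh}.
\end{proof}

\section{Distributional solutions near a local Maxwellian}

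We first perturb one Maxwellian $M$, measuring the deficit of the datum against
a wider Maxwellian $W$.

\begin{Theorem}\label{pert}
Assume (A.1)--(A.2). Let $M$ and $W$ be traveling Maxwellians with $2M\leq W$,
and let $\omega$, $\Omega$ be associated with $W$. Suppose that $f_0\geq0$ and
\[
-\delta W(0)\leq f_0-M(0)\leq\delta M(0),\qquad 0\leq\delta\leq e^{-3\Omega_\infty}.
\]
Then \eqref{BE} has a unique global distributional solution. With
$\eta(t)=\delta e^{3\Omega(t)}\leq1$, it satisfies
\[
-\eta W\leq f-M\leq\eta M\qquad\text{and}\qquad f\geq e^{-\Omega(t)}\,Uf_0 .
\]
\end{Theorem}

\begin{proof}
Note that $\eta(t)=\delta+3\int_0^t\omega\eta\,ds$. Let
\[
\cX=\{g\geq0:\ -\eta W\leq g-M\leq\eta M\}.
\]
Every $g\in\cX$ satisfies $g\leq2M\leq W$ and $|g-M|\leq\eta W$. Denote by
$\Phi g$ the solution of \eqref{lin}. It is nonnegative by \eqref{duh}.

\smallskip
\emph{$\Phi$ maps $\cX$ into itself.} By Lemma \ref{Lmax}, we may take
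$\tilde f=\tilde g=M$ in Lemma \ref{Ldiff}. Together with \eqref{V}, this gives
\[
|\Phi g-M|\leq\delta W+V(\eta W)\leq\eta W .
\]
For the upper bound, insert $g\leq(1+\eta)M$ and $M-g\leq\eta W$ in \eqref{id}.
Since $R(M)\leq\omega/2$ and $\eta\leq1$,
\[
\big(D+R(g)\big)(\Phi g-M)\leq(2\eta+\eta^2)\,MR(M)+\eta MR(W)\leq3\omega\eta M .
\]
By \eqref{duh}, $\Phi g-M\leq\big(\delta+3\int_0^t\omega\eta\,ds\big)M=\eta M$.

\smallskip
\emph{Existence.} Put $g_0=M$ and $g_{k+1}=\Phi g_k$. Then $|g_1-g_0|\leq W$, and
\eqref{diff} and \eqref{V} yield
\[
|g_{k+1}-g_k|\leq V^kW\leq\frac{(3\Omega_\infty)^k}{k!}\,W .
\]
So $g_k/W$ converges uniformly to $f/W$ for some $f\in\cX$. Since
$|\Phi f-g_{k+1}|\leq V|f-g_k|\to0$, we have $\Phi f=f$, which is \eqref{BE}. The
bound $f\geq e^{-\Omega(t)}Uf_0$ follows from \eqref{duh} by discarding the gain
term.

\smallskip
\emph{Uniqueness.} Let $f$ and $\tilde f$ be solutions in $[0,T]$ with the same
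datum. Replace $W$ by a traveling Maxwellian above both. Then \eqref{diff} reads
$|f-\tilde f|\leq V|f-\tilde f|$, and so $|f-\tilde f|\leq V^kW\to0$.
\end{proof}

Following \cite{AG}, we call $f_0$ \emph{$\epsilon$-close} to
$\MM[C,\alpha,\beta](0)$ if there are $M_i=\MM[C_i,\alpha_i,\beta_i]$, $i=1,2$,
such that
\[
M_1(0)\leq f_0\leq M_2(0),\qquad
|C_i-C|+|\alpha_i-\alpha|+|\beta_i-\beta|<\epsilon ,
\]
with $\beta_1=\beta_2=0$ if $\beta=0$. Taking minima and maxima with the central
parameters, one can always arrange that $C_1\leq C\leq C_2$,
$\alpha_2\leq\alpha\leq\alpha_1$ and $\beta_2\leq\beta\leq\beta_1$. With this
choice the next theorem is \cite[Theorem 3.1]{AG}, with an explicit $\epsilon$
and explicit amplitudes $C_1(t)=e^{-\Omega(t)}C_1$ and $C_2(t)=(1+\eta(t))C_2$.

\begin{Theorem}\label{main}
Assume (A.1)--(A.2), and let $C,\alpha>0$ and $\beta\geq0$ be arbitrary. Let
$\Omega$ be associated with $W=\MM[4C,\alpha/4,\beta/4]$. Put
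$\kappa=\min\{C,\alpha,\beta\}$, omitting $\beta$ if it is zero. If $f_0$ is
$\epsilon$-close to $\MM[C,\alpha,\beta](0)$ and
\begin{equation}\label{eps}
\epsilon\leq\frac{\kappa}{4}\,e^{-3\Omega_\infty},
\end{equation}
then \eqref{BE} has a unique global distributional solution. For all $t\geq0$,
\begin{equation}\label{sandwich}
e^{-\Omega(t)}M_1\leq f\leq\big(1+\eta(t)\big)M_2,\qquad
\eta(t)=\frac{4\epsilon}{\kappa}\,e^{3\Omega(t)}\leq1 .
\end{equation}
\end{Theorem}

\begin{proof}
Write $X=|x-(1+t)v|^2$ and $Y=|v|^2$. Let $(C',\alpha',\beta')$ lie on the
segment joining the parameters of $M_1$ and $M_2$. Since $\epsilon\leq\kappa/4$,
\[
\MM[C',\alpha',\beta']\leq2C\,e^{-\alpha X/2-\beta Y/2}
=\tfrac12\,W\,e^{-\alpha X/4-\beta Y/4}.
\]
In particular $2M_2\leq W$. Because $se^{-s}\leq1$, the derivatives of $\MM$ with
respect to $C'$, $\alpha'$ and $\beta'$ are bounded in absolute value by
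$W/(4C)$, $2W/\alpha$ and $2W/\beta$. The last one is not needed when $\beta=0$.
The segment has $\ell^1$ length less than $2\epsilon$, so the mean value theorem
gives
\[
M_2-M_1\leq\delta W,\qquad\delta=4\epsilon/\kappa\leq e^{-3\Omega_\infty}.
\]
Thus $-\delta W(0)\leq f_0-M_2(0)\leq0$, and Theorem \ref{pert} applies with
$M=M_2$. Its bounds give \eqref{sandwich}, since $Uf_0\geq M_1$.
\end{proof}

\noindent\textbf{Remark:} One also has $f\geq(1-\eta)M_1$, so the solution stays
$O(\epsilon)$-close to the Maxwellian for all time. Indeed, $g_0=M_2$ satisfies
this bound. If $g\in\cX$ does, then $g-M_1\leq\eta M_2+\delta W\leq\frac32\eta W$,
and \eqref{id} with $\tilde f=\tilde g=M_1$ gives
\[
\big(D+R(g)\big)(M_1-\Phi g)\leq2\eta M_1R(M_1)+\tfrac32\eta M_1R(W)
\leq3\omega\eta M_1 .
\]
By \eqref{duh}, $\Phi g$ satisfies the bound too, and it passes to the limit.

\medskip
\noindent\textbf{Remark:} Theorem \ref{pert} requires no Maxwellian lower bound
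on the datum. For $\beta>0$ it applies, for instance, to $M(0)$ cut off outside
a large ball. The choice $W=2M$, $\delta=1/2$ covers all data
$0\leq f_0\leq M(0)$ as soon as $3\Omega_\infty\leq\log2$, which is the near
vacuum regime for soft potentials.

\section{Classical solutions}

Propagation of regularity is obtained by comparing a solution with its
translates, as in \cite{BD,AG}, so we begin with stability. Both properties were
stated in \cite{AG} without an upper limit on the Lebesgue exponent. The same
authors later restricted the exponent and asked for more integrability of $b$
\cite{AG2}; see also \cite{Yun} for related $L^p$ estimates. We keep (A.2) and
work in the range
\begin{equation}\label{range}
p=1\qquad\text{or}\qquad1<p<\frac{n}{n-\lambda}.
\end{equation}
We claim no unweighted estimate outside this range. The letter $K$ denotes
constants that depend only on $n$, $\lambda$, $\|b\|$, $p$ and the Maxwellians
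involved.

\subsection{Stability}

\begin{Lemma}\label{Lp}
Under \eqref{range}, at every $(t,x)$ one has
$\|\cA h\|_{L^p_v}\leq K(1+t)^{\lambda-n}\|h\|_{L^p_v}$.
\end{Lemma}

\begin{proof}
Let $\Psi(u)=\|W(v)h(v-u)\|_{L^p_v}$. For fixed $u$ and $\sigma$, the velocities
$v_*$, $v'$, $v_*'$ are translates of $v$, and
$v'-v_*'=u':=u-2(u\cdot\sigma)\sigma$. The three products $h(v')W(v_*')$,
$W(v')h(v_*')$ and $W(v)h(v_*)$ in $\cA h$ thus have $L^p_v$ norms $\Psi(-u')$,
$\Psi(u')$ and $\Psi(u)$. The maps $u\mapsto\pm u'$ preserve $B\,du$, so
Minkowski's inequality gives
\[
\|\cA h\|_{L^p_v}\leq3\|b\|\int_{\R^n}\Psi(u)\,|u|^{-\lambda}\,du .
\]
Put $\rho=(1+t)^{-1}$. We have $\|\Psi\|_{L^\infty}\leq K\|h\|_{L^p_v}$ and, by
Fubini's theorem,
\[
\|\Psi\|_{L^p}=\|W\|_{L^p_v}\|h\|_{L^p_v}\leq K\rho^{n/p}\|h\|_{L^p_v}.
\]
Use the first bound on $\{|u|<\rho\}$. On $\{|u|>\rho\}$ use the second bound and
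H\"older's inequality: by \eqref{range}, the $L^{p'}$ norm of $|u|^{-\lambda}$
there is $K\rho^{n/p'-\lambda}$. Each region contributes at most
$K\rho^{n-\lambda}\|h\|_{L^p_v}$.
\end{proof}

\begin{Theorem}\label{stab}
Let $f$ and $g$ be global distributional solutions below a traveling Maxwellian
$W$. If $|f_0-g_0|\leq\theta W(0)$, then
$|f-g|\leq\theta e^{3\Omega_\infty}W$. Moreover, under \eqref{range},
\begin{equation}\label{lpstab}
\sup_{t\geq0}\|f(t)-g(t)\|_{L^p(\R^{2n})}\leq K\|f_0-g_0\|_{L^p(\R^{2n})}.
\end{equation}
\end{Theorem}

\begin{proof}
Iterating \eqref{diff} and using $V^kW\to0$, we find
\[
|f-g|\leq\sum_{k\geq0}V^kU|f_0-g_0| .
\]
The first assertion follows from \eqref{V}. Free transport preserves $L^p$
norms. By Lemma \ref{Lp} and induction, the $k$-th term therefore has $L^p$ norm
at most
\[
\frac1{k!}\Big(K\int_0^t(1+s)^{\lambda-n}\,ds\Big)^k\,\|f_0-g_0\|_{L^p}.
\]
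Summing over $k$ gives \eqref{lpstab}.
\end{proof}

\subsection{Regularity in space and velocity}
We call a distributional solution \emph{classical} if $\partial_tf$ and
$\nabla_xf$ are locally integrable, so that \eqref{BE} holds almost everywhere.

\begin{Theorem}\label{reg}
Let $f$ be a global distributional solution below a traveling Maxwellian, such
as the solution in Theorem \ref{main}.
\begin{itemize}
\item[\it(i)] If $1<p<n/(n-\lambda)$ and $\nabla_xf_0\in L^p(\R^{2n})$, then $f$
is classical and $\|\nabla_xf(t)\|_{L^p}\leq K\|\nabla_xf_0\|_{L^p}$. If also
$\nabla_vf_0\in L^p(\R^{2n})$, then
\[
\|\nabla_vf(t)\|_{L^p}\leq K\big(\|\nabla_vf_0\|_{L^p}+t\,\|\nabla_xf_0\|_{L^p}\big).
\]
\item[\it(ii)] If $|\nabla_xf_0|$ lies below a traveling Maxwellian at time $0$,
then $f$ is classical and $|\nabla_xf|$ lies below a traveling Maxwellian for
all time.
\end{itemize}
\end{Theorem}

\begin{proof}
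By Galilean invariance, $f(t,x+y+tw,v+w)$ is a solution with datum
$f_0(x+y,v+w)$. For $|y|+|w|\leq1$, the same change of variables turns
$\MM[C,\alpha,\beta]$ into a function below
$\MM[Ce^{\alpha+\beta},\alpha/2,\beta/2]$. Theorem \ref{stab} thus applies to $f$
and these translates, with uniform constants.

For $w=0$ it bounds the difference quotients of $f$ in $x$ by those of $f_0$.
This gives the estimates on $\nabla_xf$ in (i) and (ii). For $y=0$ it gives
$\|(t\nabla_x+\nabla_v)f(t)\|_{L^p}\leq K\|\nabla_vf_0\|_{L^p}$, hence the
estimate on $\nabla_vf$. Finally,
$\partial_tf=Q(f,f)-v\cdot\nabla_xf$ in the sense of distributions, and the right
side is locally integrable.
\end{proof}

\subsection{Failure of $L^p$ stability for large $p$}
A thin population of fast particles is small in $L^p$ when $p$ is large, yet it
removes slow particles at a rate proportional to its mass. This rules out
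\eqref{lpstab} for large $p$.

\begin{Proposition}\label{counter}
Let $\lambda=0$, $\|b\|>0$ and $n/(n-1)<p\leq\infty$. Let
$M=\MM[C,\alpha,\beta]$ with $\beta>0$, and let $\epsilon>0$ satisfy \eqref{eps}.
There is no constant for which \eqref{lpstab} holds for all data
$\epsilon$-close to $M(0)$.
\end{Proposition}

\begin{proof}
Take $W$ as in Theorem \ref{main}. Positive constants $c$ and $K$ below do not
depend on $L$ or $\theta$. For $L\geq2$ let $h_0$ be the indicator function of
$\{|x|\leq4,\ L\leq|v|\leq2L\}$, so that $\|h_0\|_{L^p}=cL^{n/p}$. Choose
$\theta>0$ so small that $g_0=M(0)-\theta h_0$ lies above $M_1(0)$, where
$M_1=\MM[C-\epsilon/2,\alpha,\beta]$. The corresponding solution satisfies
$cM_1\leq g\leq W$, and $h=(M-g)/\theta$ solves
\[
Dh=\cL h:=Q_+(h,M)+Q_+(g,h)-hR(M)-gR(h).
\]
By Lemma \ref{Lp}, $\cL$ is uniformly bounded on $L^1(\R^{2n})$, and by Theorem
\ref{stab}, $\|h(t)\|_{L^1}\leq KL^n$. With $H=Uh_0$ it follows that
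$\|h(t)-H(t)\|_{L^1}\leq KtL^n$. At time $\tau=1/L$ we thus have
\[
h^\#(\tau)=h_0+\int_0^\tau(\cL H)^\#\,ds+r,\qquad\|r\|_{L^1}\leq KL^{n-2}.
\]

Integrate this identity over $E=\{|x|\leq1,\ |v|\leq1\}$, where $H^\#=h_0=0$. On
$E$, for $s\leq\tau$ and $|v_*|\leq2L$, we have $|x+s(v-v_*)|\leq4$. Hence
$R(H)^\#=cL^n$ and $g^\#\geq c$ there, and the loss terms contribute at most
$-cL^{n-1}$.

For the gain terms use $H\leq\mathbf 1_{\{L\leq|v|\leq2L\}}$ and
$g,M\leq Ke^{-\beta|v|^2/4}$, and exchange pre- and post-collisional velocities.
Their contribution is at most $K\tau\int_{L\leq|v|\leq2L}J(v)\,dv$, where
\[
J(v)=\int_{\R^n}e^{-\beta|v_*|^2/4}\int_{S^{n-1}}
\big(\mathbf 1_{\{|v'|\leq1\}}+\mathbf 1_{\{|v_*'|\leq1\}}\big)\,
b(\hat u\cdot\sigma)\,d\sigma\,dv_* .
\]
Now $|v_*'-v_*|=|u|\,|\hat u\cdot\sigma|$ and
$|v'-v_*|=|u|\,(1-(\hat u\cdot\sigma)^2)^{1/2}$. For fixed $v_*$, the indicators
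therefore confine $\hat u\cdot\sigma$ to a neighborhood of $\{0,\pm1\}$ that
shrinks to this set as $|v|\to\infty$. By (A.2) and dominated convergence,
$J(v)\to0$. The gain terms thus contribute $o(L^{n-1})$.

For large $L$ we conclude that $\int_Eh^\#(\tau)\leq-cL^{n-1}$. Hence
\[
\frac{\|M(\tau)-g(\tau)\|_{L^p}}{\|M(0)-g_0\|_{L^p}}
=\frac{\|h(\tau)\|_{L^p}}{\|h_0\|_{L^p}}\geq c\,L^{n-1-n/p}\longrightarrow\infty .
\qedhere
\]
\end{proof}

\end{document}
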